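\documentclass[a4paper,USenglish]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathfrak{A}}
\newcommand{\guard}{\mathfrak{G}}
\newcommand{\vpsys}{\mathcal{S}}
\newcommand{\Raut}{\mathcal{R}}
\newcommand{\ddiamond}[1]{\langle #1 \rangle}
\newcommand{\bbox}[1]{[\,#1\,]}
\newcommand{\ttrue}{\texttt{tt}}
\newcommand{\id}{\mathit{Id}}
\newcommand{\wrap}{\mathit{wrap}}
\newcommand{\reach}{\mathit{Reach}}
\newcommand{\sskip}{\mathit{skip}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\bigo}{\mathcal{O}}

\begin{document}

\title{Visibly Linear Dynamic Logic\\ without Alternation and Stair Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Weinert and Zimmermann that Visibly Linear Dynamic Logic (VLDL) defines exactly the $\omega$-visibly pushdown languages, with exponential translations in both directions.
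The original proof relies on determinization into parity stair automata and on the removal of alternation from jumping automata.
Ours needs neither and uses no external results.
A pigeonhole argument turns an automaton with $n$ states into a formula of size $2^{\bigo(n)}$.
Four recurrences on binary relations turn a formula of size $n$ into an automaton with $2^{\bigo(n^2)}$ states.
\end{abstract}

\section{Introduction}

Linear Temporal Logic cannot relate a procedure call to its return.
Visibly pushdown automata~\cite{alur04} can, but they are awkward to write and to combine.
Weinert and Zimmermann~\cite{wz} introduced Visibly Linear Dynamic Logic (VLDL) to obtain the advantages of both: it is a temporal logic whose operators are guarded by visibly pushdown automata on finite words.
Their main theorem says that VLDL is exactly as expressive as B\"uchi visibly pushdown automata (BVPAs), and that each formalism translates into the other at exponential cost.

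Each half of their proof passes through a further automaton model.
A BVPA is first made into a deterministic parity stair automaton~\cite{loeding04}, which requires the determinization of B\"uchi automata.
A formula is first made into an alternating jumping automaton with a parity condition, to which Bozzelli's alternation removal~\cite{bozzelli07} is applied.
These two imported constructions carry most of the difficulty.
We show that the theorem can do without them.

\subsection{Our Contributions}

Both of our translations cut the input into \emph{blocks}.
A block is a single letter or an infix leading from a call to its return, and an automaton acts on it by a binary relation on its states.

Firstly, we characterize B\"uchi acceptance by the merging of reachable sets of states.
The characterization follows from the pigeonhole principle.
It can be written down as a formula whose guards run the ordinary subset construction, one block at a time.

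Secondly, we translate a formula into a BVPA in a single stage.
The BVPA guesses the truth values of all subformulas together with four relations, and checks one recurrence for each relation.
One B\"uchi condition serves all subformulas at once, and no automaton is ever complemented.

All proofs are given in full, and they cover words with unmatched calls and unmatched returns.

\subsection{Related Work}

The closest work is~\cite{wz}, to which the logic and the theorem are due.
Weinert~\cite{weinert17} later avoided Bozzelli's construction for satisfiability and model checking by using a breakpoint construction.
His translation still passes through alternating jumping automata, produces tree automata rather than BVPAs, and does not address the converse direction.
One can also translate VLDL into monadic second-order logic with a matching predicate~\cite{alur04}, but that route relies on complementing BVPAs and gives no elementary bound.

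The ideas that we combine are classical.
Summarizing blocks by relations and cutting runs at steps are due to Alur and Madhusudan~\cite{alur04} and to L\"oding et al.~\cite{loeding04}.
The merging argument comes from proofs of McNaughton's theorem~\cite{mcnaughton66,choueka74,thomas81}.
Guessing the truth values of subformulas is the method of Vardi and Wolper~\cite{vardi94}; for calls and returns it appears in~\cite{alur04b,alur08}, along with the guessing of which calls are matched.
Our last recurrence is a backward form of the breakpoint construction of Miyano and Hayashi~\cite{miyano84}.
What we add is the observation that these tools apply to VLDL directly.

\section{Preliminaries}

A pushdown alphabet $\Sigma$ is a finite set divided into calls, returns, and local actions.
The well-matched words are generated by $W \to \varepsilon \mid aW \mid cWrW$, where $a$, $c$, and $r$ range over local actions, calls, and returns.
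For $\alpha \in \Sigma^\omega$ we write $\alpha[k,l)$ for $\alpha_k\cdots\alpha_{l-1}$.
Position $k$ is a \emph{matched call} if $\alpha[k,m+1) = cwr$ for some $m$ and some well-matched~$w$.
This $m$ is unique and is called the matching return.
We compose relations from left to right, write $\id$ for the identity, and write $SM$ for the image of a set $S$ under a relation~$M$.

\paragraph{Visibly Pushdown Systems and Automata}
A visibly pushdown system (VPS) has a finite set $Q$ of states, a finite stack alphabet with a bottom symbol $\bot$, and a set $\Delta$ of transitions of three kinds.
A transition $(p,c,q,A)$ reads a call and pushes $A \neq \bot$.
A transition $(p,r,A,q)$ reads a return, requires $A$ on top of the stack, and pops it unless $A = \bot$.
A transition $(p,a,q)$ reads a local action and leaves the stack alone.
We say that a move \emph{ignores the stack} if it pushes a dummy symbol $*$ on calls and is available for every top symbol on returns.

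Adding sets $I$ and $F$ of initial and final states gives a visibly pushdown automaton (VPA).
It accepts a finite word if some run from $I$ with stack $\bot$ ends in $F$.
Read as a BVPA, it accepts an infinite word if some such run visits $F$ infinitely often.

Given a VPS and a finite word $w$, let
\[ \rho(w) := \set{(p,q) \mid \text{some run on $w$ leads from $(p,\bot)$ to state $q$}}, \]
and abbreviate $\rho(\alpha[k,l))$ by $\rho(k,l)$.
A run on a well-matched word $w$ neither inspects nor changes the stack it starts with.
Hence $\rho(cwr) = \wrap(c,\rho(w),r)$, where
\[ \wrap(c,R,r) := \set{(p,q) \mid \exists (p',q') \in R\ \exists A.\ (p,c,p',A),\, (q',r,A,q) \in \Delta}. \]

\paragraph{Blocks and Steps}
Let $k^+ := m+1$ if $k$ is a matched call with matching return~$m$, and let $k^+ := k+1$ otherwise.
The \emph{block} at $k$ is $\alpha[k,k^+)$, and the \emph{chain} of $k$ is the sequence $k, k^+, k^{++}, \ldots$
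Blocks are nested, i.e., $j < k < j^+$ implies $k^+ \le j^+$.

A position $s$ is a \emph{step} if there is no $j$ with $j < s < j^+$.
Thus $0$ is a step, and by nesting the next step after a step $s$ is $s^+$.
So the steps form the chain of~$0$.
Likewise, the chain of $k$ consists of the steps of the suffix starting at~$k$.

\begin{lemma}
\label{lem:cut}
Let $s$ be a step, and let a run on $\alpha[0,s)$ that starts with stack $\bot$ end in $(q,\gamma)$.
From position $s$ on, the same sequences of transitions can be executed from $(q,\gamma)$ as from $(q,\bot)$.
In particular, $\rho(k,m) = \rho(k,l)\rho(l,m)$ whenever $l$ is on the chain of $k$ and $m \ge l$.
\end{lemma}

\begin{proof}
If $\gamma \neq \bot$, its top symbol was pushed by a call before~$s$.
As $s$ is a step, no return from $s$ on matches that call.
So each of these returns pops a symbol pushed from $s$ on, and $\gamma$ is never inspected.
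For the second claim, apply the first to the suffix starting at~$k$.
\qed
\end{proof}

\section{Visibly Linear Dynamic Logic}

We recall the definitions from~\cite{wz}.
As there, a finite set $P$ of propositions and a pushdown alphabet $\Sigma = 2^P$ are fixed.
Formulas are built from propositions by $\neg$, $\wedge$, $\vee$, and the operators $\ddiamond{\aut}$ and $\bbox{\aut}$.
The \emph{guard} $\aut$ is a VPA in which each state $q$ carries a formula $t(q)$, its \emph{test}.
The default test is the true formula~$\ttrue$.
Tests count as subformulas, and the subformula relation must be acyclic.
The size $|\varphi|$ is the number of subformulas of $\varphi$ plus the number of states of its guards.

Let $\Raut_\aut(\alpha)$ be the set of pairs $(k,l)$ such that $\aut$ has an accepting run on $\alpha[k,l)$ whose states $q_k,\dots,q_l$ satisfy $(\alpha,m) \models t(q_m)$ for $k \le m \le l$.
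Then $(\alpha,k) \models \ddiamond{\aut}\psi$ if $(\alpha,l) \models \psi$ for some $l$ with $(k,l) \in \Raut_\aut(\alpha)$, and $\bbox{\aut}\psi$ means $\neg\ddiamond{\aut}\neg\psi$.
A proposition holds at $k$ if it belongs to $\alpha_k$, and the Boolean connectives have their usual meaning.
Finally, $L(\varphi) := \set{\alpha \mid (\alpha,0) \models \varphi}$.

\section{VLDL Captures $\boldsymbol{\omega}$-VPL}

In this section we prove the main theorem of~\cite{wz}, with explicit bounds.

\begin{theorem}
\label{thm:main}
A language $L \subseteq \Sigma^\omega$ is recognized by a BVPA if, and only if, it is defined by a VLDL formula.
More precisely:
\begin{enumerate}
\item From a BVPA with $n$ states one can construct an equivalent formula of size $2^{\bigo(n)}$.
\item From a formula $\varphi$ one can construct an equivalent BVPA with $2^{\bigo(|\varphi|^2)}$ states.
\end{enumerate}
\end{theorem}

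The two parts are proven in Sections~\ref{sec:to-logic} and~\ref{sec:to-automata}, respectively.

\subsection{From BVPAs to VLDL}
\label{sec:to-logic}

Fix a BVPA $\aut$ with a set $Q$ of $n$ states, initial states $I$, and final states $F$.
Let $\vpsys$ be the VPS with states $q^0$ and $q^1$, for $q \in Q$, that simulates $\aut$ and permanently sets the superscript to $1$ when a transition enters $F$.
In this subsection $\rho$ refers to~$\vpsys$.
Put $I^0 := \set{q^0 \mid q \in I}$ and
\[ S_q(k,l) := \set{q^0}\rho(k,l). \]
So $q^1 \in S_q(k,l)$ says that $\aut$ has a run on $\alpha[k,l)$ from $q$ back to $q$ that enters~$F$.

Two steps $k$ and $l$ \emph{merge}, written $k \sim_q l$, if $S_q(k,m) = S_q(l,m)$ for some step $m \ge k,l$.
By Lemma~\ref{lem:cut}, this equality then persists at all later steps.
Hence $\sim_q$ is an equivalence relation.
It has at most $4^n$ classes, because among any $4^n+1$ steps two yield the same set at a common later step.

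\begin{lemma}
\label{lem:merge}
$\aut$ accepts $\alpha$ if, and only if, there are a state $q$ and a step $k$ such that
\begin{enumerate}
\item[(a)] $I^0\rho(0,k)$ contains $q^0$ or $q^1$, and
\item[(b)] infinitely many steps $l \ge k$ satisfy $q^1 \in S_q(k,l)$ and $k \sim_q l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an accepting run.
There are a state $q$ and an infinite set $K$ of steps such that the run is in $q$ at each of them and enters $F$ between any two of them.
Since $\sim_q$ has finitely many classes, we may shrink $K$ to an infinite subset of one class.
Then $k := \min K$ satisfies (a), and by Lemma~\ref{lem:cut} every other $l \in K$ is as required in~(b).

Conversely, choose steps $l_1 < l_2 < \cdots$ as in (b), so far apart that $S_q(k,l_{i+1}) = S_q(l_i,l_{i+1})$ for all~$i$.
The left-hand side contains $q^1$, so $\aut$ has a run on $\alpha[l_i,l_{i+1})$ from $q$ to $q$ that enters $F$.
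It also has a run from $I$ to $q$ on $\alpha[0,k)$ and one from $q$ to $q$ on $\alpha[k,l_1)$.
By Lemma~\ref{lem:cut}, these runs concatenate to an accepting run on~$\alpha$.
\qed
\end{proof}

It remains to express (a) and (b) in VLDL.
No formula can recognize steps in general: position $1$ is a step of $r^\omega$ but not of $cr^\omega$, although the suffixes agree.
We therefore let the guards walk from step to step.
Below, $x$, $y$, and $z$ denote pairs of sets of states of $\vpsys$, on which relations act componentwise.

\begin{lemma}
\label{lem:guard}
For every pair $x$ and every set $\mathcal{T}$ of pairs, one can construct a guard $\guard$ of size $2^{\bigo(n)}$, tests included, such that for every $\alpha$ and every step~$k$
\[ (k,l) \in \Raut_\guard(\alpha) \iff l \ge k \text{ is a step and } x\rho(k,l) \in \mathcal{T}. \]
\end{lemma}

\begin{proof}
We first build the tests.
A VPA $\mathfrak{W}$ with three states accepts the words $cwr$ with $w$ well-matched: it marks the first symbol it pushes and accepts on popping that symbol.
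Thus $\mu := \ddiamond{\mathfrak{W}}\ttrue$ holds exactly at matched calls.
For states $p,q$ of $\vpsys$, let $\mathfrak{W}_{p,q}$ be the product of $\mathfrak{W}$ with $\vpsys$, where $\vpsys$ has to go from $p$ to $q$.
Let $\mathfrak{L}_{p,q}$ be a two-state VPA accepting the letters $a \in \Sigma$ with $(p,q) \in \rho(a)$.
Then
\[ \ddiamond{\mathfrak{W}_{p,q}}\ttrue \vee (\neg\mu \wedge \ddiamond{\mathfrak{L}_{p,q}}\ttrue) \]
holds at $k$ if, and only if, $(p,q) \in \rho(k,k^+)$.
So a Boolean combination $\delta_{y,z}$ of these formulas, of size polynomial in $n$, expresses $y\rho(k,k^+) = z$.

The guard $\guard$ has states $(y,z,0)$ with test $\delta_{y,z} \wedge \neg\mu$, states $(y,z,1)$ with test $\delta_{y,z} \wedge \mu$, and a state $\sskip$.
A triple is initial if $y = x$ and final if $y \in \mathcal{T}$.
The transitions are as follows.
\begin{itemize}
\item From $(y,z,0)$, read any letter, ignoring the stack, and move to any triple with first component~$z$.
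\item From $(y,z,1)$, read a call, push $z$, and move to $\sskip$.
\item Stay in $\sskip$ while reading local actions, pushing $*$ on calls, and popping $*$ on returns.
On popping a pair $z$, move to any triple with first component~$z$.
\end{itemize}
At each position $j$ and for each $y$, exactly one triple with first component $y$ passes its test.
From this triple, $\guard$ reads the block at $j$ and next enters a triple at position $j^+$, with first component $y\rho(j,j^+)$.
Hence the run from $k$ that passes all tests is in a triple exactly at the steps $l \ge k$.
By Lemma~\ref{lem:cut}, its first component there is $x\rho(k,l)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, Part 1]
For sets $S,T$ of states of $\vpsys$, we name two instances of Lemma~\ref{lem:guard}.
The guard $S \to T$ is given by $x = (S,S)$ and $\mathcal{T} = \set{(T,T)}$.
The guard $S \approx T$ is given by $x = (S,T)$ and the set $\mathcal{T}$ of pairs with equal components.
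Let
\[ \psi_q := \bigwedge_{S}\ \bbox{\set{q^0} \to S} \bigvee_{T \ni q^1} \ddiamond{S \to T}\, \ddiamond{T \approx \set{q^0}}\, \ttrue . \]
Evaluate $\psi_q$ at a step $k$.
The boxes range over all steps $j \ge k$, with $S = S_q(k,j)$.
The first diamond asks for a step $l \ge j$ such that $T = S\rho(j,l) = S_q(k,l)$ contains~$q^1$.
The second asks for a step $m \ge l$ such that $T\rho(l,m) = S_q(k,m)$ equals $S_q(l,m)$, i.e., for $k \sim_q l$.
So $\psi_q$ expresses (b), and by Lemma~\ref{lem:merge} the formula
\[ \bigvee_{q \in Q}\ \bigvee_{U \cap \set{q^0,q^1} \neq \emptyset} \ddiamond{I^0 \to U}\, \psi_q \]
is equivalent to $\aut$.
It contains $2^{\bigo(n)}$ guards of size $2^{\bigo(n)}$ each.
\qed
\end{proof}

\subsection{From VLDL to BVPAs}
\label{sec:to-automata}

We first note that a BVPA can check constraints that relate the two ends of each block.
We then describe the semantics of a formula by such constraints.

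Let $\Lambda$ be a finite set of labels, each of which carries a letter of $\Sigma$.
Let $\Lambda_I, \Lambda_F \subseteq \Lambda$, $C_1 \subseteq \Lambda^2$, and $C_2 \subseteq \Lambda^4$.
A \emph{valid labeling} of $\alpha$ is a sequence $\lambda \in \Lambda^\omega$ carrying the letters of $\alpha$ such that
\begin{itemize}
\item $\lambda_0 \in \Lambda_I$, and $\lambda_s \in \Lambda_F$ for infinitely many steps $s$,
\item $(\lambda_k,\lambda_{k+1},\lambda_{k^+-1},\lambda_{k^+}) \in C_2$ for every matched call $k$, and
\item $(\lambda_k,\lambda_{k+1}) \in C_1$ for every other position $k$.
\end{itemize}

\begin{lemma}
\label{lem:local}
One can construct a BVPA with $2|\Lambda|$ states that accepts exactly the words having a valid labeling.
\end{lemma}

\begin{proof}
The states are $\Lambda \times \set{0,1}$, with $\Lambda_I \times \set{0}$ initial and $\Lambda_F \times \set{0}$ final.
From $(u,b)$, the automaton reads the letter of $u$ and moves to $(u',b')$ in one of three ways.
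\begin{itemize}
\item On a call, it may push the triple $(u,u',b)$ and set $b' = 1$.
\item On a return, it may pop a triple $(v,v',b')$ if $(v,v',u,u') \in C_2$ and $(u,u') \in C_1$.
\item On any letter, it may keep $b' = b$ if $(u,u') \in C_1$.
In this case it pushes a symbol $\$$ on a call, and it requires stack $\bot$ on a return.
\end{itemize}
The bit is $1$ exactly if the stack contains a triple.
In an accepting run every matched call pushes a triple, since $\$$ cannot be popped.
Every unmatched call pushes $\$$, since otherwise the bit would remain $1$ forever.
With these choices the bit is $0$ exactly at the steps, and the transitions check exactly the stated constraints.
Hence the accepting runs correspond to the valid labelings.
\qed
\end{proof}

The heart of the translation is that such constraints can determine reachability in a VPS, from all positions simultaneously.
Fix a VPS with states $Q$ and an infinite word $\beta$ over its alphabet.
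Let $\reach_k$ be the union of the relations $\rho(k,l)$ over all $l$ on the chain of $k$.
Consider the following equations for relations $M_k, R_k, X_k, Y_k \subseteq Q \times Q$, where $k$ ranges over all positions:
\begin{align}
M_k &= \begin{cases}
  \wrap(\beta_k, R_{k+1}, \beta_{k^+-1}) & \text{if $k$ is a matched call,}\\
  \rho(\beta_k) & \text{otherwise,}
\end{cases} \label{eq:M}\\
R_k &= \begin{cases}
  \id & \text{if $\beta_k$ is a return,}\\
  M_k R_{k^+} & \text{otherwise,}
\end{cases} \label{eq:R}\\
X_k &= \id \cup M_k X_{k^+}, \label{eq:X}\\
\id \cup M_k Y_{k^+} &= \begin{cases}
  X_k & \text{if $Y_k = \emptyset$,}\\
  Y_k & \text{otherwise.}
\end{cases} \label{eq:Y}
\end{align}
Intuitively, $M_k$ is the effect of one block, $R_k$ is the effect of all blocks up to the first return on the chain, and $X_k$ is $\reach_k$.
Equation~\eqref{eq:X} alone would allow a pair in $X_k$ whose justification is postponed forever.
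The relation $Y_k$ excludes this: it repeats the computation of $X_k$, but is reset from time to time.
Call a solution \emph{good} if $Y_s = \emptyset$ for infinitely many steps~$s$.

\begin{lemma}
\label{lem:reach}
A good solution exists, and every good solution has $X_k = \reach_k$ for all~$k$.
\end{lemma}

\begin{proof}
We may assume $Q \neq \emptyset$.
By Lemma~\ref{lem:cut},
\begin{equation}
\reach_k = \id \cup \rho(k,k^+)\,\reach_{k^+}. \label{eq:reach}
\end{equation}

\emph{Existence.}
Let $M_k := \rho(k,k^+)$ and $X_k := \reach_k$.
Let $R_k := \rho(k,m)$ for the first return $m$ on the chain of $k$, and let $R_k := \emptyset$ if there is none.
Then \eqref{eq:R} and \eqref{eq:X} hold by Lemma~\ref{lem:cut}.
So does \eqref{eq:M}, because for a matched call $k$ the first return on the chain of $k+1$ is the matching return.

As $Q \times Q$ is finite, each $\reach_k$ is already the union of finitely many of its terms.
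Hence we can choose steps $0 = s_0 < s_1 < \cdots$ such that $\reach_{s_i}$ is the union of the $\rho(s_i,l)$ over the steps $l$ with $s_i \le l < s_{i+1}$.
Put $Y_{s_i} := \emptyset$.
For $s_i < k < s_{i+1}$, let $Y_k$ be the union of the $\rho(k,l)$ over the $l < s_{i+1}$ on the chain of $k$.
For $s_i \le k < s_{i+1}$ we have $k^+ \le s_{i+1}$, so $\id \cup M_kY_{k^+}$ is the union of the $\rho(k,l)$ over the $l < s_{i+1}$ on the chain of $k$.
This union is $X_k$ if $k = s_i$, and it is $Y_k \neq \emptyset$ otherwise.
Thus \eqref{eq:Y} holds.

\emph{Correctness.}
Take any good solution.
We show $M_k = \rho(k,k^+)$ by induction on the length of the block.
For a single letter this is \eqref{eq:M}.
If the block is $cwr$, then $w$ is a sequence of shorter blocks, none of which starts with a return.
By \eqref{eq:R}, the induction hypothesis, and Lemma~\ref{lem:cut}, we get $R_{k+1} = \rho(w)$.
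So $M_k = \rho(cwr)$ by~\eqref{eq:M}.

Unfolding \eqref{eq:X} now gives $X_k \supseteq \reach_k$.
For the converse we use the following observation.
\begin{quote}
If $Z_k \subseteq \id \cup M_k Z_{k^+}$ for all $k$, and $Z_s \subseteq \reach_s$ for infinitely many steps $s$, then $Z_k \subseteq \reach_k$ for all $k$.
\end{quote}
It follows from \eqref{eq:reach} by downward induction from each such $s$, since $k < s$ implies $k^+ \le s$.
The observation applies to $Y$, so $Y_k \subseteq \reach_k$ for all $k$.
At the infinitely many steps with $Y_s = \emptyset$, Equations \eqref{eq:Y} and \eqref{eq:reach} then give $X_s = \id \cup M_sY_{s^+} \subseteq \reach_s$.
So the observation applies to $X$ as well.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, Part 2]
Replace each $\bbox{\aut}\psi$ in $\varphi$ by $\neg\ddiamond{\aut}\neg\psi$, and let $\cl$ be the set of subformulas, tests included.
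An \emph{annotation} of $\alpha$ is a word $\beta$ with letters $\beta_k = (\alpha_k,\Phi_k)$, where $\Phi_k \subseteq \cl$.
Such a letter is a call, return, or local action according to its first component.

We combine all guards into one VPS over the annotated letters.
Its state set $Q$ is the disjoint union of the state sets of the guards, together with a sink $\top_\chi$ for each $\chi = \ddiamond{\aut}\psi \in \cl$.
On the letter $(a,\Phi)$ it has the following moves.
\begin{itemize}
\item A state $q$ of a guard with $t(q) \in \Phi$ may take any $a$-transition of that guard.
\item For $\chi = \ddiamond{\aut}\psi$, a final state $q$ of $\aut$ with $t(q) \in \Phi$ and $\psi \in \Phi$ may move to $\top_\chi$, ignoring the stack.
\item Each sink moves to itself, ignoring the stack.
\end{itemize}
Call an annotation \emph{consistent} if, for every $k$, the set $\Phi_k$ agrees with $\alpha_k$ on the propositions in $\cl$, respects the Boolean connectives, and satisfies
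\begin{equation}
\chi \in \Phi_k \iff (q,\top_\chi) \in \reach_k \text{ for some initial state $q$ of $\aut$} \label{eq:diamond}
\end{equation}
for every $\chi = \ddiamond{\aut}\psi \in \cl$.

A run that has reached $\top_\chi$ can stay there until the next position on the chain of $k$.
So the right-hand side of \eqref{eq:diamond} says that $\aut$ has an accepting run on some $\alpha[k,l)$ with $t(q_m) \in \Phi_m$ for $k \le m \le l$ and with $\psi \in \Phi_l$.
If the annotation gives the correct truth values for $\psi$ and for the tests of $\aut$, this is the definition of $(\alpha,k) \models \chi$.
By induction on subformulas, $\alpha$ therefore has exactly one consistent annotation, namely $\Phi_k = \set{\psi \in \cl \mid (\alpha,k) \models \psi}$.

Now apply Lemma~\ref{lem:local} to the labels $(a,\Phi,M,R,X,Y)$, with $a \in \Sigma$, $\Phi \subseteq \cl$, and $M,R,X,Y \subseteq Q \times Q$.
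Let $\Lambda_I$ require $\varphi \in \Phi$, and let $\Lambda_F$ require $Y = \emptyset$.
Let $C_1$ and $C_2$ express \eqref{eq:M}--\eqref{eq:Y} and consistency, with $X_k$ in place of $\reach_k$.
This is possible because these conditions only mention the labels at $k$, $k+1$, $k^+-1$, and $k^+$.
By Lemma~\ref{lem:reach}, $\alpha$ has a valid labeling if, and only if, it has a consistent annotation with $\varphi \in \Phi_0$, i.e., if, and only if, $\alpha \in L(\varphi)$.

The resulting BVPA has $2\,|\Sigma|\,2^{|\cl|+4|Q|^2}$ states, and both $|\cl|$ and $|Q|$ are in $\bigo(|\varphi|)$.
\qed
\end{proof}

\section{Conclusion}

We have proven that VLDL and BVPAs are equally expressive, with exponential translations in both directions, using only the subset construction, the pigeonhole principle, and induction.

The BVPA for a formula is computable in exponential time, so the upper bounds of~\cite{wz} follow as well.
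Emptiness of B\"uchi pushdown automata is decidable in polynomial time~\cite{bouajjani97}.
Applying this to the automata for $\varphi$ and $\neg\varphi$, and to the product of the latter with a system, decides satisfiability, validity, and model checking in exponential time.
Visibly pushdown games with BVPA winning conditions are solvable in doubly-exponential time~\cite{loeding04}, which gives triply-exponential time for VLDL winning conditions.

We have not revisited the hardness results of~\cite{wz}, nor its normal form without tests; our formulas use tests in Lemma~\ref{lem:guard}.
Our proof also leaves open the question, raised there, whether BVPAs can be translated into formulas of polynomial size.

\begin{thebibliography}{10}

\bibitem{alur08}
Alur, R., Arenas, M., Barcel\'o, P., Etessami, K., Immerman, N., Libkin, L.: First-order and temporal logics for nested words. Log. Methods Comput. Sci. 4(4) (2008)

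\bibitem{alur04b}
Alur, R., Etessami, K., Madhusudan, P.: A temporal logic of nested calls and returns. In: TACAS 2004. LNCS, vol. 2988, pp. 467--481. Springer (2004)

\bibitem{alur04}
Alur, R., Madhusudan, P.: Visibly pushdown languages. In: STOC 2004. pp. 202--211. ACM (2004)

\bibitem{bouajjani97}
Bouajjani, A., Esparza, J., Maler, O.: Reachability analysis of pushdown automata: Application to model-checking. In: CONCUR 1997. LNCS, vol. 1243, pp. 135--150. Springer (1997)

\bibitem{bozzelli07}
Bozzelli, L.: Alternating automata and a temporal fixpoint calculus for visibly pushdown languages. In: CONCUR 2007. LNCS, vol. 4703, pp. 476--491. Springer (2007)

\bibitem{choueka74}
Choueka, Y.: Theories of automata on $\omega$-tapes: A simplified approach. J. Comput. Syst. Sci. 8, 117--141 (1974)

\bibitem{loeding04}
L\"oding, C., Madhusudan, P., Serre, O.: Visibly pushdown games. In: FSTTCS 2004. LNCS, vol. 3328, pp. 408--420. Springer (2004)

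\bibitem{mcnaughton66}
McNaughton, R.: Testing and generating infinite sequences by a finite automaton. Inf. Control 9, 521--530 (1966)

\bibitem{miyano84}
Miyano, S., Hayashi, T.: Alternating finite automata on $\omega$-words. Theor. Comput. Sci. 32, 321--330 (1984)

\bibitem{thomas81}
Thomas, W.: A combinatorial approach to the theory of $\omega$-automata. Inf. Control 48, 261--283 (1981)

\bibitem{vardi94}
Vardi, M., Wolper, P.: Reasoning about infinite computations. Inf. Comput. 115, 1--37 (1994)

\bibitem{weinert17}
Weinert, A.: VLDL satisfiability and model checking via tree automata. arXiv:1708.00699 (2017)

\bibitem{wz}
Weinert, A., Zimmermann, M.: Visibly linear dynamic logic. Theor. Comput. Sci. 747 (2018), arXiv:1512.05177

\end{thebibliography}

\end{document}
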